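\documentclass[11pt,leqno]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exam}[thm]{Example}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\bs}{{\pmb s}}
\newcommand{\bt}{{\pmb t}}
\newcommand{\lm}{\lambda/\mu}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cK}{\mathcal{K}}

\title{On the Jacobi-Trudi formulas for Schur multiple zeta functions:\\
The exact range of validity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Nakasuji, Phuksuwan and Yamasaki proved Jacobi-Trudi formulas for Schur multiple zeta functions whose variables are constant on diagonals. We strengthen their theorem to an equivalence, for all skew shapes and all complex entries. If a tableau $\bs$ is not constant on diagonals, then $\zeta_{\lm}(\bs+z)$ satisfies no algebraic differential equation over the field generated by the multiple zeta functions $\zeta(b_1+z,\ldots,b_n+z)$ and their derivatives. In particular, it is not a determinant of such functions. We also show that the known sum over permutations of diagonal entries is the only weighted sum of its kind which restores a formula. Finally, we allow sums of variables as arguments, and show that both the length of these sums and the number of functions used must be large.

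\smallskip
\noindent\textbf{2020 Mathematics Subject Classification:} 11M32, 05E05, 16T30.
\end{abstract}

\tableofcontents

\section{Introduction}

The multiple zeta function (MZF) and the multiple zeta-star function (MZSF),
\[
\zeta(s_1,\ldots,s_n)=\sum_{0<m_1<\cdots<m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}},\qquad
\zeta^{\star}(s_1,\ldots,s_n)=\sum_{0<m_1\le\cdots\le m_n}\frac{1}{m_1^{s_1}\cdots m_n^{s_n}},
\]
are the column and row cases of the Schur multiple zeta function (SMZF) of Nakasuji, Phuksuwan and Yamasaki \cite{NPY}. Let $\mu\subset\lambda$ be partitions, and let $T(\lm,\C)$ be the set of complex fillings of the skew diagram $D(\lm)$. For $\bs=(s_{ij})\in T(\lm,\C)$, the SMZF is the sum over semi-standard tableaux
\[
\zeta_{\lm}(\bs)=\sum_{(m_{ij})\in\mathrm{SSYT}(\lm)}\ \prod_{(i,j)\in D(\lm)}m_{ij}^{-s_{ij}},
\]
which converges absolutely when all $\Re(s_{ij})>1$.

The main theorem of \cite{NPY} (Theorem 1.1 there, and Section 4.3 for skew shapes) expresses $\zeta_{\lm}(\bs)$ as a determinant of MZSFs and as a determinant of MZFs. It assumes that $\bs$ lies in the subspace $T^{\mathrm{diag}}(\lm,\C)$ of tableaux for which $s_{ij}$ depends only on $j-i$. The same assumption appears in the extensions to interpolated values by Bachmann \cite{B}, to ribbon determinants and regularized values by Bachmann and Charlton \cite{BC}, to functions of Hurwitz type (see \cite{MN}) and to quasi-shuffle algebras by Yu \cite{Y}. Nakasuji and Takeda \cite{NT} avoided it by summing over all permutations of the entries within each diagonal; see also \cite{NO}.

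Without the assumption, the particular expression produced by lattice paths can have a non-zero error term \cite[Section 3.1]{NPY}. This leaves open whether a different expression works, either for all tableaux or for some class larger than $T^{\mathrm{diag}}(\lm,\C)$. The purpose of this paper is to settle this question.

For $z\in\C$, write $\bs+z=(s_{ij}+z)$. Functions of $z$ are always considered for large $\Re(z)$. Let $\cK$ be the field generated over $\C$ by all the functions
\[
\zeta(b_1+z,\ldots,b_n+z)\qquad(n\ge1,\ b_1,\ldots,b_n\in\C)
\]
and their derivatives. A function $f$ is \emph{differentially algebraic} over a field if $\Phi(f,f',f'',\ldots)=0$ for some non-zero polynomial $\Phi$ with coefficients in that field. Our main result is the following.

\begin{thm}\label{main}
For any skew shape $\lm$ and any $\bs\in T(\lm,\C)$, the following are equivalent.
\begin{itemize}
\item[$(1)$] $\bs\in T^{\mathrm{diag}}(\lm,\C)$.
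\item[$(2)$] There are $a_k\in\C$ $(k\in\Z)$ such that
\[
\zeta_{\lm}(\bs+z)=\det\left[\zeta^{\star}(a_{\mu_j-j+1}+z,\,a_{\mu_j-j+2}+z,\ldots,a_{\lambda_i-i}+z)\right]_{1\le i,j\le\ell(\lambda)}.
\]
\item[$(3)$] There are $a_k\in\C$ $(k\in\Z)$ such that
\[
\zeta_{\lm}(\bs+z)=\det\left[\zeta(a_{j-\mu'_j-1}+z,\,a_{j-\mu'_j-2}+z,\ldots,a_{i-\lambda'_i}+z)\right]_{1\le i,j\le\lambda_1}.
\]
\item[$(4)$] $\zeta_{\lm}(\bs+z)$ belongs to $\cK$.
\item[$(5)$] $\zeta_{\lm}(\bs+z)$ is differentially algebraic over $\cK$.
\end{itemize}
Here $\lambda'$ and $\mu'$ are the conjugate partitions. The $(i,j)$ entry has $\lambda_i-\mu_j-i+j$ arguments in $(2)$ and $\lambda'_i-\mu'_j-i+j$ arguments in $(3)$. It is read as $1$ if this number is zero and as $0$ if it is negative.
\end{thm}

The implications $(1)\Rightarrow(2),(3)$, with $a_{j-i}=s_{ij}$, are the theorem of \cite{NPY}. They show that $\cK$ contains $\zeta_{\beta/\alpha}(\bt+z)$ whenever $\bt$ is constant on diagonals, for example for all rows and all ribbons. The new implication is $(5)\Rightarrow(1)$. It has the following immediate consequence for identities in several variables.

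\begin{cor}\label{cor}
Let $U\subset T(\lm,\C)$ be stable under all translations $\bs\mapsto\bs+z$; for instance, $U$ may be defined by any set of equalities between entries. Suppose that, for $\bs\in U$ with all $\Re(s_{ij})>1$, the function $\zeta_{\lm}(\bs)$ is given by a fixed polynomial in MZFs, MZSFs and SMZFs of ribbon type whose arguments are entries of $\bs$. Then $U\subset T^{\mathrm{diag}}(\lm,\C)$. In particular, such a formula exists for independent variables if and only if $\lm$ contains no $2\times2$ block.
\end{cor}

Some parameter is necessary in a converse of this kind. Indeed, a single holomorphic equation defines a set of codimension at most one, whereas the codimension of $T^{\mathrm{diag}}(\lm,\C)$ is the number of $2\times2$ blocks. Our results concern functions, and make no claim about the transcendence of individual values.

Theorem \ref{main} is the first case of a more general statement. Let $\deg\bs$ be the least $h\ge0$ such that, on each diagonal, $s_{ij}$ is given by a polynomial in $i$ of degree at most $h$. Let $\cK_h$ be the field generated over $\C$ by the functions $\zeta_{\beta/\alpha}(\bt+z)$, for all skew shapes $\beta/\alpha$ and all $\bt$ with $\deg\bt\le h$, and their derivatives. By \cite{NPY}, we have $\cK_0=\cK$.

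\begin{thm}\label{hier}
Let $h\ge0$ and $\bs\in T(\lm,\C)$. Then $\zeta_{\lm}(\bs+z)$ is differentially algebraic over $\cK_h$ if and only if $\deg\bs\le h$.
\end{thm}

For example, an SMZF in independent variables whose shape contains a $d\times d$ square, $d\ge2$, is never a polynomial in SMZFs of those variables whose shapes contain no such square. Thus no family of shapes of bounded thickness can take the place of rows and columns.

We next show that the summation of Nakasuji and Takeda cannot be shortened or reweighted.

\begin{thm}\label{sym}
Let $\bs\in T(\lm,\C)$ have pairwise distinct entries. Let $O$ be the set of tableaux obtained from $\bs$ by permuting entries within diagonals, and let $c:O\to\C$. Then $\sum_{\bt\in O}c(\bt)\zeta_{\lm}(\bt+z)$ is algebraic over $\cK$ if and only if $c$ is constant.
\end{thm}

Finally, one may admit sums of variables, such as $s_{11}+s_{12}$, as arguments. Then a formula always exists: if $\lambda\vdash n$ has $f^{\lambda}$ standard tableaux, the expansion in \cite[Section 2.2]{NPY} writes $\zeta_\lambda(\bs)$ as a sum of at most $2^{n-1}f^{\lambda}$ MZFs. However, no such formula can be as economical as a Jacobi-Trudi determinant.

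\begin{thm}\label{sums}
Let the $s_{ij}$ be independent variables. Suppose that $\zeta_{\lm}(\bs)$ is written as a polynomial, with complex coefficients, in MZFs and MZSFs whose arguments are non-empty sums of the variables, repetitions being allowed.
\begin{itemize}
\item[$(1)$] If $k\ge1$ and $\lm$ contains a square of side $4^{k+3}$, then some argument is a sum of more than $k$ variables.
\item[$(2)$] If $\mu=\emptyset$ and $\lambda\vdash n\ge1$, then at least $f^{\lambda}/2^{n-1}$ different functions occur.
\end{itemize}
\end{thm}

For the $d\times d$ square, (2) and the hook length formula give at least $(d/4e)^{d^2}$ functions, compared with $d^2$ in the diagonal case. For the same shape, the least possible length of the longest sum is at most $d$ and, by (1), at least $\frac12\log_2d-3$. We do not determine its exact order of growth.

In Section \ref{sec:Q}, we lift SMZFs to a Hopf algebra of quasi-symmetric functions. In Section \ref{sec:conv}, we attach derivations of this algebra to each partition and prove Theorems \ref{main} and \ref{hier}. The key point is that these derivations compute finite differences of the entries along diagonals. (Derivations of a different kind are a classical tool for the independence of Dirichlet series; see \cite{P}.) Theorems \ref{sym} and \ref{sums} are proved in Sections \ref{sec:sym} and \ref{sec:sums}.

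\section{Schur type quasi-symmetric functions}\label{sec:Q}

\subsection{Combinatorial settings}

We use the notation of \cite{Mac} for symmetric functions. Order boxes by $(i,j)\le(i',j')$ if $i\le i'$ and $j\le j'$. Skew diagrams are the finite convex sets for this order. A convex subset $E$ of $D(\lm)$ equals $D(\beta/\alpha)$ for some $\mu\subset\alpha\subset\beta\subset\lambda$: take for $\beta$ the smallest partition containing $\mu$ and $E$. We use the same letter for a tableau $\bs$ and its restrictions, and denote by $|\bs|_{\beta/\alpha}$ the sum of its entries in $\beta/\alpha$. Put $[\mu,\lambda]=\{\nu\mid\mu\subset\nu\subset\lambda\}$.

Let $d_{\lm}(k)$ be the number of boxes of $\lm$ on the diagonal $j-i=k$. For partitions, $\alpha\subset\beta$ if and only if $d_\alpha\le d_\beta$. The \emph{rank} of a partition $\pi$ is $d_\pi(0)$. We say that $\lm$ has \emph{profile} $(\pi,k)$ if
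\[
d_{\lm}(k+i)=d_\pi(i)\qquad\text{for all }i\in\Z.
\]
When $\lm$ is non-empty, each of $\pi$ and $k$ determines the other.

Fix $n\ge\ell(\lambda)$. The Maya diagram $I_\nu=\{\nu_i-i\mid1\le i\le n\}$ gives a bijection from partitions $\nu$ of length at most $n$ to $n$-element subsets of $\Z_{\ge-n}$. Adding a box on the diagonal $k$ replaces $k-1$ by $k$. Hence
\begin{equation}\label{maya}
d_\nu(k)-d_\mu(k)=|I_\nu\cap[k,\infty)|-|I_\mu\cap[k,\infty)|.
\end{equation}
In particular, with $A=I_\mu\setminus I_\lambda$ and $B=I_\lambda\setminus I_\mu$,
\begin{equation}\label{steps}
d_{\lm}(j+1)-d_{\lm}(j)=
\begin{cases}1&j\in A,\\-1&j\in B,\\0&\text{otherwise}.\end{cases}
\end{equation}

\begin{lemma}\label{profile}
The shape $\lm$ has profile $(\pi,k)$ for some $\pi$ if and only if $A\subset(-\infty,k)$ and $B\subset[k,\infty)$. In that case, in Frobenius notation, $\pi$ has arms $b-k$ $(b\in B)$ and legs $k-1-a$ $(a\in A)$.
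\end{lemma}
\begin{proof}
For $i\ge0$, the numbers $d_\pi(i)$ and $d_\pi(-i)$ count the arms and the legs of length at least $i$, respectively. Thus $d_\pi$ is weakly increasing up to $0$ and weakly decreasing afterwards, and the condition is necessary by \eqref{steps}. Conversely, under this condition, \eqref{steps} gives $d_{\lm}(k+i)=|B\cap[k+i,\infty)|$ and $d_{\lm}(k-i)=|A\cap(-\infty,k-i)|$ for $i\ge0$.
\end{proof}

Let $c_1,c_2,\ldots$ be the entries of $\bs\in T(\lm,\C)$ on the diagonal $k$, read from northwest to southeast. For $1\le r\le d_{\lm}(k)$, put
\[
\nabla_{k,r}(\bs)=\sum_{j=1}^{r}(-1)^{r-j}\binom{r-1}{j-1}c_j.
\]
This is a finite difference of order $r-1$. It vanishes if $\deg\bs\le r-2$. If $\deg\bs=r-1\ge1$, then there is a $k$ with $d_{\lm}(k)\ge r$ and $\nabla_{k,r}(\bs)\ne0$.

\subsection{A Hopf algebra of quasi-symmetric functions}

A \emph{letter} is an expression $f(x,u)=x^nu^je^{-au}$ with integers $n\ge1$, $j\ge0$ and $a\in\C$. For letters $f_1,\ldots,f_l$, where $l\ge0$, put
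\[
M(f_1,\ldots,f_l)=\sum_{0<m_1<\cdots<m_l}f_1(x_{m_1},u_{m_1})\cdots f_l(x_{m_l},u_{m_l}).
\]
These are formal power series in $x_1,x_2,\ldots$, whose coefficients are entire functions of finitely many $u_m$. They are linearly independent, since the functions $u^je^{-au}$ are. Their span $\cQ$ over $\C$ is closed under multiplication, and is an integral domain graded by the degree in the $x_m$. It is a quasi-shuffle algebra, and hence a connected graded Hopf algebra \cite{H,HI}, with coproduct
\[
\Delta M(f_1,\ldots,f_l)=\sum_{i=0}^{l}M(f_1,\ldots,f_i)\otimes M(f_{i+1},\ldots,f_l).
\]
The counit $\epsilon$ takes the constant term. As in \cite[Section 5]{NPY}, define
\[
S_{\lm}(\bs)=\sum_{(m_{ij})\in\mathrm{SSYT}(\lm)}\ \prod_{(i,j)\in D(\lm)}x_{m_{ij}}e^{-s_{ij}u_{m_{ij}}}\in\cQ.
\]
Separating the smaller entries of a semi-standard tableau from the larger ones gives
\begin{equation}\label{cop}
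\Delta S_{\lm}(\bs)=\sum_{\nu\in[\mu,\lambda]}S_{\nu/\mu}(\bs)\otimes S_{\lambda/\nu}(\bs);
\end{equation}
this is the cutting coproduct studied in \cite{Y}. The derivation $\delta=-\sum_mu_mx_m\,\partial/\partial x_m$ of $\cQ$ satisfies
\begin{equation}\label{delta}
\Delta\delta=(\delta\otimes1+1\otimes\delta)\Delta,\qquad
\frac{d}{dw}S_{\lm}(\bs+w)=\delta S_{\lm}(\bs+w).
\end{equation}
Let $\cA_h$ be the subalgebra generated by all $\delta^jS_{\beta/\alpha}(\bt)$ with $j\ge0$ and $\deg\bt\le h$. By \eqref{cop} and \eqref{delta}, we have $\Delta\cA_h\subset\cA_h\otimes\cA_h$.

We recall some standard facts (see, e.g., \cite{Man}). The dual $\cQ^*$ is an algebra under $\xi\eta=(\xi\otimes\eta)\Delta$. The \emph{characters}, that is, the algebra homomorphisms $\cQ\to\C$, form a group. An \emph{infinitesimal character} is a functional $\xi$ with $\xi(FG)=\xi(F)\epsilon(G)+\epsilon(F)\xi(G)$. These form a Lie algebra under the commutator, and the logarithm of a character is an infinitesimal character. For $\xi\in\cQ^*$, put $\partial_\xi=(\xi\otimes1)\Delta$. Then
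\begin{equation}\label{compose}
\eta\circ\partial_\xi=\xi\eta,\qquad\partial_\eta\partial_\xi=\partial_{\xi\eta}.
\end{equation}
If $\xi$ is an infinitesimal character, then $\partial_\xi$ is a derivation of $\cQ$ which lowers the degree.

\subsection{Relation between quasi-symmetric functions and Dirichlet series}

Let $\rho$ be the substitution $x_m=m^{-z}$, $u_m=\log m$. It is an algebra homomorphism from $\cQ$ to the ring of Dirichlet series that converge absolutely for large $\Re(z)$, and
\[
\rho(S_{\lm}(\bs))=\zeta_{\lm}(\bs+z),\qquad\rho(\delta F)=\frac{d}{dz}\rho(F).
\]
Thus $\cK_h$ is the field of fractions of $\rho(\cA_h)$.

\begin{lemma}\label{inj}
The map $\rho$ is injective.
\end{lemma}
\begin{proof}
We first show that a non-zero linear combination $\phi$ of functions $u^je^{-au}$ cannot vanish at $\log p$ for all large primes $p$. As $u\to+\infty$, we have $\phi(u)=u^je^{-\sigma u}(g(u)+o(1))$ for some $j$, some real $\sigma$, and a non-zero finite sum $g(u)=\sum_\theta c_\theta e^{i\theta u}$ with real $\theta$. Such vanishing would give $g(\log p)\to0$. The gaps between logarithms of consecutive primes tend to zero by the prime number theorem, and $g$ is uniformly continuous, so $g(u)\to0$. This is impossible, because the mean value of $|g|^2$ is $\sum|c_\theta|^2>0$.

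Now let $0\ne F\in\cQ$. Substitute $(x_1,u_1)=(1,0)$ and lower the indices of the other variables by one. The result $G\in\cQ$ has the same top homogeneous component as $F$, so $G\ne0$. Moreover, $\rho(F)$ is the value of $G$ at $x_m=(m+1)^{-z}$, $u_m=\log(m+1)$. Let $d$ be the lowest degree occurring in $G$. Choose a composition $(n_1,\ldots,n_l)$ of $d$ such that the coefficient $\phi(u_1,\ldots,u_l)$ of $x_1^{n_1}\cdots x_l^{n_l}$ in $G$ is non-zero.

Take primes $p_1<\cdots<p_l$ and put $K=p_1^{n_1}\cdots p_l^{n_l}$. The only way to write $K$ as a product of at least $d$ integers greater than $1$ is its prime factorization. Hence the coefficient of $K^{-z}$ in $\rho(F)$ is $\phi(\log p_1,\ldots,\log p_l)$. If this vanished for all choices of primes, the first paragraph, applied in turn to $u_l,\ldots,u_1$, would give $\phi=0$. Therefore $\rho(F)\ne0$.
\end{proof}

\section{A converse to the Jacobi-Trudi formulas}\label{sec:conv}

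\subsection{An identity for Schur functions}

Fix partitions $\mu\subsetneq\lambda$ and an indeterminate $q$. Consider the matrices indexed by $[\mu,\lambda]$
\[
\Gamma=[s_{\beta/\alpha}]_{\alpha,\beta},\qquad Z_k=\mathrm{diag}\bigl(q^{d_{\nu/\mu}(k)}\bigr)_{\nu},
\]
where $s_{\beta/\alpha}$ is the skew Schur function, which is zero unless $\alpha\subset\beta$. The matrix $\Gamma$ is unitriangular. In the next proof we view skew Schur functions as minors of a unitriangular matrix, as in \cite{NNSY}.

\begin{lemma}\label{schur}
If $\lm$ has profile $(\pi,k)$ and $\pi$ has rank $r$, then
\[
(\Gamma^{-1}Z_k\Gamma)_{\mu,\lambda}=\pm(q-1)^{r}s_\pi.
\]
If there is no $\pi$ such that $\lm$ has profile $(\pi,k)$, then this entry is zero.
\end{lemma}
\begin{proof}
Let $H=[h_{b-a}]_{-n\le a,b<\lambda_1}$, so that $H^{-1}=[(-1)^{b-a}e_{b-a}]$. By the classical Jacobi-Trudi formula, the minor of $H$ with rows $I_\alpha$ and columns $I_\beta$ is $s_{\beta/\alpha}$. Let $E$ be the diagonal matrix with $E_{aa}=1$ for $a<k$ and $E_{aa}=q$ for $a\ge k$. The matrix of $n\times n$ minors of $H$ is triangular with respect to inclusion, so restriction to $[\mu,\lambda]$ is compatible with products and inverses. By the Cauchy-Binet formula and \eqref{maya}, the entry in question is therefore $q^{-|I_\mu\cap[k,\infty)|}$ times the $(I_\mu,I_\lambda)$ minor of $H^{-1}EH$.

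With respect to the splitting $a<k$, $a\ge k$, the matrix $H^{-1}EH$ is block upper triangular, and its diagonal blocks are the scalars $1$ and $q$. For $a<k\le b$, its $(a,b)$ entry is
\[
(1-q)\sum_{a\le c<k}(-1)^{c-a}e_{c-a}h_{b-c}=(-1)^{k-a}(q-1)s_{(b-k\,|\,k-1-a)},
\]
by the formula $s_{(i|j)}=\sum_{l=0}^j(-1)^lh_{i+1+l}e_{j-l}$ for hooks. Divide the rows $a\ge k$ by $q$ and call the result $C$. We have to compute the $(I_\mu,I_\lambda)$ minor of $C$.

The columns $b<k$ and the rows $a\ge k$ of $C$ are those of the identity matrix. Hence the minor vanishes unless $A\subset(-\infty,k)$ and $B\subset[k,\infty)$. If these inclusions hold, we can remove all indices in $I_\mu\cap I_\lambda$ by expanding along such rows and columns. This leaves
\[
\pm(q-1)^{|A|}\det\left[s_{(b-k\,|\,k-1-a)}\right]_{a\in A,\,b\in B}.
\]
The assertion follows from Lemma \ref{profile} and the Giambelli formula $s_{(i_1,\ldots,i_r|j_1,\ldots,j_r)}=\det[s_{(i_a|j_b)}]$; see \cite[I.3, Example 9]{Mac}.
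\end{proof}

\subsection{Derivations attached to partitions}

For $y,v\in\C$, let $\varphi_{y,v}$ be the character of $\cQ$ given by $x_1=y$, $u_1=v$ and $x_m=0$ for $m\ge2$. Write
\[
\varphi_{y,v}=\epsilon+\sum_{n\ge1}\eta_n(v)y^n,\qquad
\log\varphi_{y,v}=\sum_{n\ge1}\xi_n(v)\frac{y^n}{n}.
\]
This follows the definition of the noncommutative power sums of the second kind in \cite{G}. Observe that
\begin{equation}\label{coef}
(\eta_{n_1}(v_1)\cdots\eta_{n_l}(v_l))(F)=\bigl(\text{coefficient of $x_1^{n_1}\cdots x_l^{n_l}$ in $F$}\bigr)\big|_{u_i=v_i}.
\end{equation}
Each $\xi_n(v)$ is an infinitesimal character, and so is its derivative $\xi'_n(v)$ with respect to $v$.

For a non-empty partition $\pi$, recall that $s_\pi=\sum_{\tau\vdash|\pi|}z_\tau^{-1}\chi^\pi(\tau)p_\tau$, and define
\[
L_\pi(v)=\sum_{\tau\vdash|\pi|}\frac{\chi^\pi(\tau)}{z_\tau}
\bigl[\cdots\bigl[[\xi'_{\tau_1}(v),\xi_{\tau_2}(v)],\xi_{\tau_3}(v)\bigr],\ldots,\xi_{\tau_{\ell(\tau)}}(v)\bigr].
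\]
This is an infinitesimal character. Hence $\partial_{\pi,v}=\partial_{L_\pi(v)}$ is a derivation of $\cQ$.

\begin{prop}\label{key}
Let $\pi$ have rank $r\ge1$, and let $\bs\in T(\lm,\C)$. Then
\[
L_\pi(v)(S_{\lm}(\bs))=
\begin{cases}
\pm\nabla_{k,r}(\bs)\,e^{-v|\bs|_{\lm}}&\text{if $\lm$ has profile $(\pi,k)$},\\
0&\text{if there is no such $k$}.
\end{cases}
\]
The sign does not depend on $\bs$ or $v$.
\end{prop}
\begin{proof}
We may assume $\mu\ne\lambda$. For $\xi\in\cQ^*$, let $R(\xi)$ be the matrix indexed by $[\mu,\lambda]$ whose $(\alpha,\beta)$ entry is $\xi(S_{\beta/\alpha}(\bs))$ if $\alpha\subset\beta$, and zero otherwise. By \eqref{cop}, $R$ is an algebra homomorphism. Put
\[
N=\mathrm{diag}(|\bs|_{\nu/\mu})_\nu,\qquad P_n=[\langle p_ns_\alpha,s_\beta\rangle]_{\alpha,\beta},
\]
where $\langle\ ,\ \rangle$ is the Hall inner product. The $(\alpha,\beta)$ entry of $P_{\tau_1}P_{\tau_2}\cdots$ is $\langle p_\tau s_\alpha,s_\beta\rangle=\langle p_\tau,s_{\beta/\alpha}\rangle$. Hence the $P_n$ commute, and $\Gamma=\exp(\sum_np_nP_n/n)$.

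By definition, $\varphi_{y,v}(S_{\beta/\alpha}(\bs))=e^{-v|\bs|_{\beta/\alpha}}s_{\beta/\alpha}(y,0,0,\ldots)$. In matrix form,
\[
R(\varphi_{y,v})=e^{vN}\exp\Bigl(\sum_nP_n\frac{y^n}{n}\Bigr)e^{-vN}.
\]
Taking the logarithm, and then differentiating in $v$, we obtain
\[
R(\xi_n(v))=e^{vN}P_ne^{-vN},\qquad R(\xi'_n(v))=e^{vN}[N,P_n]e^{-vN}.
\]
Let $D_n$ be the operator $X\mapsto[X,P_n]$ on matrices. These operators commute, and
\[
R(L_\pi(v))=e^{vN}N_\pi e^{-vN},\qquad\text{where}\quad
N_\pi=\sum_{\tau\vdash|\pi|}\frac{\chi^\pi(\tau)}{z_\tau}D_{\tau_1}D_{\tau_2}\cdots N.
\]
Put $N_\emptyset=N$. Since $\sum_\pi\chi^\pi(\tau)s_\pi=p_\tau$, we have
\[
\sum_\pi s_\pi N_\pi=\exp\Bigl(\sum_n\frac{p_nD_n}{n}\Bigr)N=\Gamma^{-1}N\Gamma.
\]
Thus the required value is $e^{-v|\bs|_{\lm}}$ times the coefficient of $s_\pi$ in $(\Gamma^{-1}N\Gamma)_{\mu,\lambda}$.

Let $c_1,c_2,\ldots$ be the entries on the diagonal $k$. Define a linear form $\ell_k$ on polynomials in $q$ of degree at most $d_{\lm}(k)$ by $\ell_k(q^j)=c_1+\cdots+c_j$. Then $N=\sum_k\ell_k(Z_k)$. Moreover, $\ell_k((q-1)q^{j-1})=c_j$, and hence $\ell_k((q-1)^r)=\nabla_{k,r}(\bs)$ for $1\le r\le d_{\lm}(k)$. Applying $\ell_k$ to Lemma \ref{schur} and summing over $k$ completes the proof.
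\end{proof}

\begin{exam}
We have $12s_{(2,2)}=p_1^4+3p_2^2-4p_3p_1$, the polynomial which occurs in the Hirota form of the KP equation. Accordingly,
\[
12L_{(2,2)}=[[[\xi'_1,\xi_1],\xi_1],\xi_1]+3[\xi'_2,\xi_2]-4[\xi'_3,\xi_1].
\]
This functional vanishes on $S_{\lm}(\bs)$ unless $\lm$ is a $2\times2$ block. On the block with entries $\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$, its value is $\pm(d-a)e^{-v(a+b+c+d)}$.
\end{exam}

\begin{lemma}\label{action}
Let $\pi$ have rank $r\ge2$. For $j\ge0$, we have
\begin{equation}\label{eq:action}
\partial_{\pi,v}\delta^jS_{\lm}(\bs)=\sum_{\nu}\pm\nabla_{k,r}(\bs)\,e^{-v|\bs|_{\nu/\mu}}\,(\delta-|\pi|v)^jS_{\lambda/\nu}(\bs).
\end{equation}
The sum runs over the $\nu\in[\mu,\lambda]$ such that $\nu/\mu$ has profile $(\pi,k)$ for some $k=k(\nu)$, and the signs are independent of $j$ and $v$. In particular, $\partial_{\pi,v}$ vanishes on $\cA_{r-2}$.
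\end{lemma}
\begin{proof}
The boxes of $\nu/\mu$ on a diagonal are the first boxes of $\lm$ on that diagonal. So the case $j=0$ follows from \eqref{cop} and Proposition \ref{key}. Now replace $\bs$ by $\bs+w$. Since $r\ge2$, the number $\nabla_{k,r}(\bs)$ is unchanged, while $|\bs|_{\nu/\mu}$ increases by $|\pi|w$. Differentiating $j$ times at $w=0$ gives \eqref{eq:action}, by \eqref{delta}.

Here we may interchange $d/dw$ and $\partial_{\pi,v}$. Indeed, $L_\pi(v)$ is a polynomial in the $\eta_n(v)$ and $\eta'_n(v)$. By \eqref{compose} and \eqref{coef}, each coefficient of $\partial_{\pi,v}F$ is thus a fixed finite linear combination of values of coefficients of $F$ and of their partial derivatives. For $F=S_{\lm}(\bs+w)$, these coefficients are jointly entire in $w$ and the $u_m$.

Finally, \eqref{eq:action} shows that the derivation $\partial_{\pi,v}$ kills the generators of $\cA_{r-2}$.
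\end{proof}

The terms in \eqref{eq:action} might cancel, because the entries are arbitrary. We avoid this by choosing $\pi$ so that, for a connected shape, there is only one term.

\begin{lemma}\label{nonzero}
If $\deg\bs=r-1\ge1$, then there is a partition $\pi$ of rank $r$ such that $\partial_{\pi,0}S_{\lm}(\bs)\ne0$.
\end{lemma}
\begin{proof}
Suppose first that $\lm$ is connected, so that the support of $d=d_{\lm}$ is an interval. Choose $k$ with $d(k)\ge r$ and $\nabla_{k,r}(\bs)\ne0$. Let $g(j)$ be the minimum of $r$ and of all $d(i)$ with $i$ between $j$ and $k$, inclusive. Then $0\le g\le d$, the supports of $g$ and $d$ coincide, and $g(k)=r$. Also, $g$ is weakly increasing up to $k$ and weakly decreasing afterwards.

Let $A_0=\{j\mid g(j)<g(j+1)\}$ and $B_0=\{j\mid g(j)>g(j+1)\}$. If $j\in A_0$, then $j<k$ and $g(j)=\min\{d(j),g(j+1)\}$, so
\[
d(j)=g(j)<g(j+1)\le d(j+1).
\]
By \eqref{steps}, it follows that $j\in I_\mu\setminus I_\lambda$ and $g(j+1)-g(j)=1$. In the same way, $j\in B_0$ implies $j\in I_\lambda\setminus I_\mu$ and $g(j+1)-g(j)=-1$. Hence $|A_0|=|B_0|=r$, and there is a partition $\nu$ with $I_\nu=(I_\mu\setminus A_0)\cup B_0$. By \eqref{maya}, we have $d_\nu-d_\mu=g$, and therefore $\nu\in[\mu,\lambda]$. By Lemma \ref{profile}, $\nu/\mu$ has profile $(\pi,k)$ for a partition $\pi$ of rank $r$.

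If $\tilde\nu$ occurs in \eqref{eq:action} for this $\pi$, then $d_{\tilde\nu/\mu}$ is a translate of $g$ whose support lies in that of $d$. It must equal $g$, so $\tilde\nu=\nu$. Thus
\[
\partial_{\pi,0}S_{\lm}(\bs)=\pm\nabla_{k,r}(\bs)S_{\lambda/\nu}(\bs)\ne0.
\]

In general, $S_{\lm}(\bs)$ is the product of the non-zero elements $S_1,\ldots,S_l$ attached to the connected components. Each diagonal meets at most one component, so the restriction of $\bs$ to some component, say the first, has degree $r-1$. Choose $\pi$ for that component. The map $\exp(t\partial_{\pi,0}):\cQ\to\cQ[t]$ is an algebra homomorphism, and the image of $S_1$ has positive degree in $t$. As $\cQ$ is a domain, so does the image of $S_1\cdots S_l$. Hence $\partial_{\pi,0}(S_1\cdots S_l)\ne0$.
\end{proof}

\subsection{Proof}

\begin{proof}[Proof of Theorem \ref{hier}]
If $\deg\bs\le h$, the function belongs to $\cK_h$. Suppose that $\deg\bs=r-1>h$ and that the function is differentially algebraic over $\cK_h$. Put $S=S_{\lm}(\bs)$. After clearing denominators, Lemma \ref{inj} gives a non-zero polynomial $\Phi\in\cA_h[X_0,X_1,\ldots]$ with $\Phi(S,\delta S,\ldots)=0$. Choose $\Phi$ of least total degree, and let $X_n$ be the last variable occurring in it. Write $\Phi_j\in\cQ$ for the value of $\partial\Phi/\partial X_j$ at $(S,\delta S,\ldots)$. By minimality, $\Phi_n\ne0$.

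Take $\pi$ as in Lemma \ref{nonzero}. Collecting the terms of \eqref{eq:action} according to the value $a=|\bs|_{\nu/\mu}$, we can write
\[
\partial_{\pi,v}\delta^jS=\sum_ae^{-av}(\delta-|\pi|v)^jG_a,
\]
where the finitely many $G_a\in\cQ$ are independent of $j$ and $v$ and are not all zero. Since $\cA_h\subset\cA_{r-2}$, the derivation $\partial_{\pi,v}$ kills the coefficients of $\Phi$. Therefore
\[
\sum_ae^{-av}\sum_{j=0}^n\Phi_j\cdot(\delta-|\pi|v)^jG_a=0\qquad\text{for all }v\in\C.
\]
The functions $v^je^{-av}$ are linearly independent. The coefficient of $v^ne^{-av}$ gives $\Phi_nG_a=0$ for every $a$, which is impossible in the domain $\cQ$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By \cite{NPY}, (1) implies (2) and (3). Applying (3) to a single row shows that $\zeta^\star(b_1+z,\ldots,b_n+z)\in\cK$. Hence each of (2) and (3) implies (4), which implies (5). Finally, (5) implies (1) by Theorem \ref{hier} with $h=0$.
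\end{proof}

\section{Sums over permutations of diagonal entries}\label{sec:sym}

In this section we prove Theorem \ref{sym}. For $a\in\C$, let $\theta_a\in\cQ^*$ take the coefficient of the basis element $M(xe^{-au})$. It is an infinitesimal character, since it is supported in degree one. Its value on $S_{\beta/\alpha}(\bt)$ is $1$ if $\beta/\alpha$ is a single box with entry $a$, and $0$ otherwise. Put $L=L_{(2,2)}(0)$.

\begin{lemma}\label{twosided}
If $F\in\cQ$ and $\rho(F)$ is algebraic over $\cK$, then
\[
(\theta_{a_1}\cdots\theta_{a_i}\,L\,\theta_{b_1}\cdots\theta_{b_j})(F)=0
\]
for all $i,j\ge0$ and all $a_1,\ldots,a_i,b_1,\ldots,b_j\in\C$.
\end{lemma}
\begin{proof}
Let $\mathfrak n$ be the space of infinitesimal characters $\xi$ with $\partial_\xi\cA_0=0$, and let $W$ be the common kernel of these $\partial_\xi$. We have $L\in\mathfrak n$ by Lemma \ref{action}. By Lemma \ref{inj}, $F$ is a root of a non-zero polynomial over $\cA_0$. Applying $\partial_\xi$ to such an equation of least degree shows that $F\in W$.

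Since $\Delta\cA_0\subset\cA_0\otimes\cA_0$, the derivation $\partial_{\theta_a}$ preserves $\cA_0$. For $\xi\in\mathfrak n$, the identity
\[
\partial_\xi\partial_{\theta_a}-\partial_{\theta_a}\partial_\xi=\partial_{[\theta_a,\xi]}
\]
shows first that $[\theta_a,\xi]\in\mathfrak n$, and then that $\partial_{\theta_a}$ preserves $W$. Thus $\partial_L\partial_{\theta_{a_i}}\cdots\partial_{\theta_{a_1}}F=0$, and the lemma follows from \eqref{compose}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sym}]
The ``if'' part is the extended Jacobi-Trudi formula of \cite{NT,NO}. It can also be seen as follows. The Jacobi-Trudi formula holds with arbitrary weights $w_k(m)$ in place of $m^{-a_k}$; see \cite{NNSY} and \cite[Section 4]{NPY}. Take $w_k(m)=\sum_{j-i=k}y_{ij}m^{-s_{ij}-z}$ and extract the coefficient of $\prod y_{ij}$.

For the converse, put $F=\sum_{\bt\in O}c(\bt)S_{\lm}(\bt)$. Fix $\bt\in O$ and two consecutive boxes on a diagonal, and let $\bt^*$ be obtained by exchanging their entries. These boxes span a $2\times2$ block $\beta/\alpha$ with $\alpha,\beta\in[\mu,\lambda]$. Build $\alpha$ from $\mu$ by adding one box at a time, and let $a_1,\ldots,a_i$ be the entries of $\bt$ in those boxes. Obtain $b_1,\ldots,b_j$ in the same way by building $\lambda$ from $\beta$.

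Apply the functional of Lemma \ref{twosided} to $S_{\lm}(\tilde\bt)$, where $\tilde\bt\in O$, and expand by \eqref{cop}. An entry determines the diagonal on which it lies, and a partition has at most one addable and one removable box on each diagonal. Working upward from $\mu$ and downward from $\lambda$, we see that only the chosen chain of partitions can contribute. It does so only if $\tilde\bt$ agrees with $\bt$ outside the block, that is, if $\tilde\bt\in\{\bt,\bt^*\}$. By Proposition \ref{key}, the contributions of these two tableaux are non-zero and opposite. Hence $c(\bt)=c(\bt^*)$. Such exchanges connect all elements of $O$, so $c$ is constant.
\end{proof}

\section{Formulas with sums of variables}\label{sec:sums}

\subsection{Reduction to quasi-symmetric functions}

We now prove Theorem \ref{sums}. Fix $\bs\in T(\lm,\C)$ whose entries are linearly independent over $\mathbb Q$, and put $y_c=xe^{-s_cu}$ for each box $c$. Distinct non-constant monomials in the $y_c$ are distinct letters. The elements $M(f_1,\ldots,f_l)$ with all $f_i$ such monomials span a Hopf subalgebra $\cQ'$ of $\cQ$. It is graded by the multidegree in the $y_c$.

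Restrict a formula as in Theorem \ref{sums} to the line $\bs+z$. By Lemma \ref{inj}, we obtain the same formula for $S_{\lm}(\bs)$ in $\cQ'$, with each sum of variables replaced by the product of the corresponding $y_c$.

\subsection{The length of the sums}

Let $\mathcal C_k\subset\cQ'$ be spanned by the $M(f_1,\ldots,f_l)$ with all $f_i$ of degree at most $k$. It is a subcoalgebra, so the algebra $\mathcal P_k$ which it generates is a multigraded subbialgebra. Let $\mathrm{QSym}$ be the algebra of ordinary quasi-symmetric functions in $t_1,t_2,\ldots$ over $\C$, with monomial basis $M_\gamma$. Let $\mathcal B_k$ be its subalgebra generated by the $M_\gamma$ with all parts of $\gamma$ at most $k$.

Suppose that some of the boxes are \emph{marked}. Let $\kappa_t$ be the character of $\cQ'$ which vanishes on $M(f_1,\ldots,f_l)$ for $l\ge2$, and sends $M(f)$ to the value of $f$ at $y_c=t$ for marked $c$ and $y_c=1$ for unmarked $c$. Write
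\[
\psi(t)=\kappa_0^{-1}\kappa_t=\epsilon+\sum_{n\ge1}\psi_nt^n,\qquad
\Theta(F)=\sum_{\gamma=(\gamma_1,\ldots,\gamma_l)}(\psi_{\gamma_1}\cdots\psi_{\gamma_l})(F)\,M_\gamma.
\]
The last sum, over compositions, is finite for each $F\in\cQ'$. Its restriction to the variables $t_1,\ldots,t_N$ is $(\psi(t_1)\cdots\psi(t_N))(F)$. Hence $\Theta:\cQ'\to\mathrm{QSym}$ is an algebra homomorphism. On $\mathcal C_k$, the functional $\kappa_t$ has degree at most $k$ in $t$, and so $\psi_n$ vanishes there for $n>k$. It follows that, for every marking,
\begin{equation}\label{bounded}
\Theta(\mathcal P_k)\subset\mathcal B_k.
\end{equation}
The map $\Theta$ is an evaluation on an alphabet with alternating signs; for related constructions, see \cite{BR,AFNT}. For a composition $\gamma=(\gamma_1,\ldots,\gamma_l)$, put
\[
U_\gamma=\sum_{m_1<\cdots<m_l}\ \prod_{i=1}^lt_{m_i}(t_1+t_2+\cdots+t_{m_i})^{\gamma_i-1}.
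\]

\begin{lemma}\label{gadget}
Let $\gamma$ be a composition of $n$ with last part $1$. Every $n\times n$ square in $\lm$ contains a skew diagram $E$ such that $\Theta(S_E(\bs))=\pm U_\gamma$ for a suitable marking.
\end{lemma}
\begin{proof}
We first describe $\Theta(S_E(\bs))$ for any $E$. The value $\kappa_t(S_{\beta/\alpha}(\bs))$ is $t^j$ if $\beta/\alpha$ is a horizontal strip with $j$ marked boxes, and zero if it is not a horizontal strip. By the Pieri rules and $(\sum h_i)^{-1}=\sum(-1)^ie_i$, the value $\kappa_0^{-1}(S_{\beta/\alpha}(\bs))$ is $(-1)^{|\beta/\alpha|}$ for a vertical strip without marked boxes, and zero otherwise. By \eqref{cop}, the restriction of $\Theta(S_E(\bs))$ to $t_1,\ldots,t_N$ is therefore a sum over fillings of $E$ with symbols
\[
1'<1<2'<2<\cdots<N'<N,
\]
subject to the following rules. Rows and columns weakly increase, no primed symbol is repeated in a row, and no unprimed symbol is repeated in a column. A marked box must contain an unprimed symbol $i$, and has weight $t_i$. An unmarked box containing $p$ has weight $\mathrm{sgn}(p)$, which is $-1$ for primed $p$ and $1$ otherwise.

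We now construct $E$. Start at the northeast box of the square. For $i=1,\ldots,l-1$, take one vertical step $(1,0)$ if $\gamma_i=1$, and take $\gamma_i-1$ oblique steps $(1,-1)$ otherwise. There are at most $n-1$ steps in all. Call the boxes visited the \emph{spine}. Mark the first box of the spine and the last box of each group of steps, and no other box of the spine. Complete each oblique step to a $2\times2$ block by adding a marked northwest box and an unmarked southeast box. Let $E$ be the resulting set. Its rows are intervals whose ends move weakly to the left, so it is a skew diagram. Two of its boxes are adjacent only if they form a vertical step or lie in the same added block.

Write $p\prec q$ if $p$ may stand directly above $q$. For $q\in\{j',j\}$, this means $p\le j'$. Let $w(p)$ be the sum of the $t_i$ over the unprimed symbols $i\le p$, and let $[\,\cdot\,]$ denote the indicator of a condition.

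Consider a block with $p$ in the northeast and $q\in\{j',j\}$ in the southwest. The southeast symbol $y$ must satisfy $p\prec y$ and $y\ge j$. If $p\prec q$, these conditions reduce to $y\ge j$, and the sum of the signs is $1$. Otherwise they reduce to $p\prec y$, which defines a union of pairs $\{i',i\}$, and the sum is $0$. When $p\prec q$, the northwest box may contain any unprimed symbol at most $p$. Hence summing over the two added boxes gives $[p\prec q]\,w(p)$.

Next, for any integer $g\ge0$, we have
\begin{equation}\label{cancel}
\sum_{p\prec y\prec q}\mathrm{sgn}(y)w(y)^g=-[p\prec q]\,w(p)^g.
\end{equation}
Indeed, the sum is empty unless $p\prec q$. In that case $y$ runs over $i',i,(i+1)',\ldots,j'$, where $i'$ is the least primed symbol with $i'\ge p$. The terms $m$ and $(m+1)'$ cancel, and $w(i')=w(p)$.

By \eqref{cancel} and induction, a group of $g$ oblique steps whose end boxes contain $p$ and $q$ contributes $(-1)^{g-1}[p\prec q]\,w(p)^g$. A vertical step contributes $[p\prec q]$. Summing over the unprimed symbols $m_1,\ldots,m_l$ in the marked boxes of the spine gives $\pm U_\gamma$.
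\end{proof}

\begin{proof}[Proof of Theorem \ref{sums} $(1)$]
Put $n=4^{k+3}$, and suppose that all arguments are sums of at most $k$ variables. By the Jacobi-Trudi formula for a row, an MZSF is a polynomial in MZFs of its arguments. Hence $S_{\lm}(\bs)\in\mathcal P_k$. For $\mu\subset\alpha\subset\beta\subset\lambda$, the non-zero tensor
\[
S_{\alpha/\mu}(\bs)\otimes S_{\beta/\alpha}(\bs)\otimes S_{\lambda/\beta}(\bs)
\]
is a multihomogeneous component of $(\Delta\otimes1)\Delta S_{\lm}(\bs)\in\mathcal P_k^{\otimes3}$. Therefore $S_{\beta/\alpha}(\bs)\in\mathcal P_k$. By \eqref{bounded} and Lemma \ref{gadget}, $\mathcal B_k$ contains $U_\gamma$ for all $2^{n-2}$ compositions $\gamma$ of $n$ with last part $1$.

These elements are linearly independent. Indeed, order compositions lexicographically, reading from the last part. In a monomial of $U_\gamma$, the last exponent is at most $\gamma_l$; if equality holds, the preceding one is at most $\gamma_{l-1}$; and so on. Thus $M_\gamma$ is the leading term of $U_\gamma$. Consequently, the part of $\mathcal B_k$ of degree $n$ has dimension $b_n\ge2^{n-2}$.

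On the other hand, let $c_j$ be the number of compositions of $j$ with parts at most $k$. Put $\varepsilon=2^{-k-3}\le1/16$ and $\sigma=(1+\varepsilon)/2$. Then
\[
\sigma+\cdots+\sigma^k\le\frac{1+\varepsilon}{1-\varepsilon}-2^{-k}\le1-5\varepsilon,
\]
so $\sum_{j\ge1}c_j\sigma^j\le1/(5\varepsilon)$. The algebra $\mathcal B_k$ is commutative and has $c_j$ generators of degree $j$. Since $-\log(1-\sigma^j)\le3\sigma^j$, we get
\[
b_n\sigma^n\le\prod_{j\ge1}(1-\sigma^j)^{-c_j}\le\exp\Bigl(\frac{3}{5\varepsilon}\Bigr).
\]
As $n=\varepsilon^{-2}$ and $\log(1+\varepsilon)\ge9\varepsilon/10$, this gives $b_n\le2^n\exp(-3/(10\varepsilon))<2^{n-2}$, a contradiction.
\end{proof}

\subsection{The number of functions}

\begin{proof}[Proof of Theorem \ref{sums} $(2)$]
For a box $c$, write $\theta_c$ for the functional $\theta_{s_c}$ of Section \ref{sec:sym}. Then $\theta_{b_1}\cdots\theta_{b_n}$ takes the coefficient of $M(y_{b_1},\ldots,y_{b_n})$. Its value on $S_\lambda(\bs)$ is $1$ if $b_1,\ldots,b_n$ are the boxes of a standard tableau in increasing order, and $0$ otherwise.

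For a standard tableau $T$ with boxes $c_1,\ldots,c_n$ in increasing order, consider the infinitesimal character
\[
\xi_T=[\cdots[[\theta_{c_1},\theta_{c_2}],\theta_{c_3}],\ldots,\theta_{c_n}].
\]
The words in its expansion arise from $c_1$ by adding $c_2,\ldots,c_n$ in turn at the left or the right end. Only the word $c_1\cdots c_n$ begins with $c_1=(1,1)$. Hence $\xi_T(S_\lambda(\bs))=1$.

Now $\xi_T$ vanishes on constants and on products of two elements without constant term. It must therefore be non-zero on the lift to $\cQ'$ of one of the functions in the formula. The lift of an MZF is a single $M(f_1,\ldots,f_l)$, and that of an MZSF differs from it by terms having a letter of degree at least two. So the arguments of this function are $s_{b_1},\ldots,s_{b_n}$, where $b_1\cdots b_n$ is a word in the expansion of $\xi_T$. The tableau $T$ is recovered from this word by removing $c_n,\ldots,c_2$ in turn from one of its two ends. Thus each function serves at most $2^{n-1}$ tableaux, and at least $f^\lambda/2^{n-1}$ functions occur.
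\end{proof}

\end{document}
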